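\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\renewcommand{\gg}{\mathfrak g}
\renewcommand{\tt}{\mathfrak t}
\renewcommand{\aa}{\mathfrak a}
\newcommand{\kk}{\mathfrak k}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\qq}{\mathfrak q}
\newcommand{\uu}{\mathfrak u}
\newcommand{\yy}{\mathfrak y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
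\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GK}{GKdim}

\title[An absolute bound for reconstruction]{An absolute bound for the reconstruction of $(\gg,sl(2))$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gg$ be a semisimple Lie algebra and $\kk\subset\gg$ an $sl(2)$-subalgebra. Penkov and Zuckerman proved that a simple $(\gg,\kk)$-module of finite type with minimal $\kk$-type $V(\mu)$ is strongly reconstructible if $\mu\geq\frac12(\lambda_1+\lambda_2)$, where $\lambda_1,\lambda_2$ are the two largest weights of $\gg/\kk$. We prove that for infinite-dimensional modules the condition $\mu\geq9$ suffices, for every pair $(\gg,\kk)$. The constant $9$ is optimal, as shown by a module over $G_2$ with $\mu=8$.

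If $\kk$ is regular, the assumption of finite type can be dropped. We also extend the equivalence of categories of Penkov, Serganova and Zuckerman to the new range, and answer a question on weak reconstruction for $sp(4)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\gg$ be a complex semisimple Lie algebra and $\kk\simeq sl(2)$ a subalgebra. A simple $(\gg,\kk)$-module with minimal $\kk$-type $V(\mu)$ is strongly reconstructible if it is the socle of the fundamental series module attached to a specific component of its $\nn$-cohomology. In \cite{PZ1}, Penkov and Zuckerman established this property for modules of finite type with generic $\mu$. In \cite{PZ2} they proved it for $\mu\geq\Lambda:=\frac12(\lambda_1+\lambda_2)$. Penkov, Serganova and Zuckerman \cite{PSZ} then showed that in the same range the first derived Zuckerman functor is an equivalence of categories. The bound $\Lambda$ grows with the pair: for a principal $\kk$ it equals $2n-3$ in $sl(n)$ and $57$ in $E_8$.

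Our main result, Theorem \ref{main}, removes the dependence on the pair: \emph{every infinite-dimensional simple $(\gg,\kk)$-module of finite type with $\mu\geq9$ is strongly reconstructible}. Theorem \ref{G2} shows that $9$ cannot be replaced by $8$. Finite-dimensional modules have to be excluded. For instance, the natural module of $sl(n)$, $n\geq 3$, has $\mu=n-1$ for a principal $\kk$ and is not strongly reconstructible.

After the preliminaries of Section 1, we realize in Section 2 a simple module of large growth by applying the Zuckerman functor to a lowest weight module. This gives no control of the lowest weight, which may be very negative. Section 3 is the core of the paper. There we show that if $V(0),\dots,V(8)$ are absent, the lowest weight is at least $11$. For integral weights the proof uses the Hodge filtration, through theorems of Saito \cite{Sa1} and of Davis and Vilonen \cite{DV}.

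Section 4 contains the main theorem and a proof that, for regular $\kk$, the condition $\mu\geq9$ implies finite type. It also gives the sharp bound for all simple modules of finite type, whenever $\gg\not\simeq sl(2)$ is simple and this bound exceeds $9$, in terms of the branching invariant of Willenbring and Zuckerman \cite{WZ}. For the principal subalgebra of $sl(n)$, $n\geq9$, the sharp bound is $n$. In Section 5 we construct the example for $G_2$ and answer the question left open in \cite[Subsection 8.7]{PZ2}. In Section 6 we extend the theorem of \cite{PSZ}. We do not determine the sharp bound of an individual pair when it is less than $9$, and we do not treat modules of infinite type for non-regular $\kk$.

Besides \cite{PZ2} and \cite{PSZ}, we draw on two classical ideas. Localization at a root vector goes back to Deodhar's treatment \cite{De} of Enright completions. The estimate in Section 2 is modeled on Grothendieck's Lefschetz theory for coherent sheaves.

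\section{Notation and preliminary results}

\subsection{Conventions}
The ground field is $\CC$. Fix a standard basis $e,h,f$ of $\kk$ and put $\tt=\CC h$. Let $K=SL(2)$, let $T\subset K$ be the torus with Lie algebra $\tt$, and put $N_K=\exp\CC e$. In all $(\gg,\tt)$-modules $X$ the eigenvalues of $h$, called \emph{weights}, are assumed to be integers. We write $X_j$ for the weight spaces, $X^*$ for the graded dual, and $\ch X=\sum_j\dim X_j\,q^j$. Unlabeled $\Hom$ and $\Ext$ groups are taken in the category of $(\gg,\tt)$-modules.

Put $\mm=\gg_0$, $\nn=\gg_{>0}$, $\bar\nn=\gg_{<0}$, $\pp=\mm+\nn$ and $\bar\pp=\mm+\bar\nn$. We identify $\gg$ with its dual by the Killing form, and set $\aa=\nn\cap\kk^\perp$, $\bar\aa=\bar\nn\cap\kk^\perp$. The two largest weights of $\aa$, counted with multiplicity, are $\lambda_1\geq\lambda_2$ (a missing weight is read as $0$), and $\Lambda(\gg)=\frac12(\lambda_1+\lambda_2)$. The subalgebra $\kk$ is \emph{regular} if $\mm$ is abelian.

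Choose Cartan and Borel subalgebras $\hh\subset\bb\subset\pp$ with $h\in\hh$, and let $\bar\bb$ be opposite to $\bb$. Then $\alpha(h)\in\{0,1,2\}$ for simple roots $\alpha$. We denote root vectors by $e_{\pm\beta}$, fundamental weights by $\omega_\alpha$, and the coordinates of $\nu\in\hh^*$ by $\nu_\alpha$. For integral $\nu$, let $V_\nu$ be the simple finite-dimensional module with lowest $\hh$-weight $-\nu$, or zero if $\nu$ is not dominant. We use two elementary facts.
\begin{itemize}
\item[(R1)] A root system of rank at most $3$ has at most one root of height $5$ and none of greater height. In particular $\Lambda\leq9$ in rank at most $3$.
\item[(R2)] If $l$ is the largest weight of a simple ideal of $\gg$, then $\omega_\alpha(h)$ is an integer $\geq l/2$ for each simple root $\alpha$ of that ideal. Indeed, the ideal acts faithfully on $V_{\omega_\alpha}$.
\end{itemize}

For a $(\gg,\kk)$-module $M$, let $m_\delta(M)$ be the multiplicity of the $\kk$-type $V(\delta)$ of highest weight $\delta$, and let $\mu(M)$ be the least $\delta$ with $m_\delta(M)\neq0$. If all $m_\delta(M)$ are finite, $M$ has \emph{finite type}, and $M^\vee$ denotes its $\kk$-finite dual.

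Let $\cC$ be the category of $\bar\pp$-locally finite $(\gg,\tt)$-modules of finite length. For a simple finite-dimensional $\mm$-module $E$ of weight $|E|\in\ZZ$, let $\nabla(E)\in\cC$ be the module produced from the $\pp$-module $E$, and let $L(E)$ be its simple socle. The lowest weight space of both modules is $E$.

Given a simple object of $\cC$, or a simple $(\gg,\kk)$-module of finite type, we denote by $\gg'$ the sum of the simple ideals of $\gg$ which do not act locally finitely on it. The module is the outer product of a simple $\gg'$-module and a finite-dimensional module. The algebra $\kk$ projects injectively to each simple ideal of $\gg'$, and $\Lambda(\gg')$ is defined with respect to its projection to $\gg'$.

\subsection{The fundamental series}
Write $\Gamma^i=R^i\Gamma_{\kk,\tt}$ for the derived Zuckerman functors. They vanish for $i>2$ and commute with tensoring by finite-dimensional modules. The ideal $\Ann N$ annihilates $\Gamma^iN$, and $\Gamma^1$ kills finite-dimensional modules. We have $\Hom_\kk(V(\delta),\Gamma^iN)=\Ext^i_{\kk,\tt}(V(\delta),N)$, and a spectral sequence
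\begin{equation}\label{ss}
\Ext^a_{\gg,\kk}(M,\Gamma^bN)\Longrightarrow\Ext^{a+b}(M,N),
\end{equation}
see \cite{KV}. For $N\in\cC$, the module $\Gamma^iN$ has finite type and finite length \cite[Section 2]{PZ2}, and $(\Gamma^iN)^\vee\simeq\Gamma^{2-i}(N^*)$ by \cite{EW}.

The fundamental series consists of the modules $\Gamma^1\nabla(E)$. By Poincar\'e duality for $\nn$, the definition in \cite[Section 4]{PZ2} reads as follows. A simple module $M$ with $\mu=\mu(M)$ is \emph{strongly reconstructible} if $E:=H_1(\nn,M)_{\mu+2}$ is a simple $\mm$-module and $M\simeq\Soc\Gamma^1\nabla(E)$. Of the \emph{weakly reconstructible} modules of \cite{PZ2} we need only know that they embed in fundamental series modules.

\begin{theo}[{\cite[Corollary 6.4, Theorem 7.5]{PZ2}}]\label{PZ}
A simple $(\gg,\kk)$-module $M$ of finite type with $\mu(M)\geq\Lambda(\gg)$ is strongly reconstructible, and $M\simeq\Gamma^1L(E)$ with $|E|=\mu(M)+2$.
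\end{theo}

\subsection{Torsion and localization}
A module is \emph{torsion} if every vector is killed by $U(\nn)_{\geq k}$ for large $k$. Let $H^i_\nn$ be the derived functors of the functor of torsion vectors. They can be computed in $(\gg,\tt)$-modules or in graded $U(\nn)$-modules, since restriction preserves injectives. In either category, if $Q$ is torsion and $H^b_\nn(X)=0$ for $b<i$, then
\begin{equation}\label{tors}
\Ext^i(Q,X)=\Hom(Q,H^i_\nn(X)).
\end{equation}

Let $L\in\cC$ be simple. Then $H^i_\nn(L)^*$ lies in $\cC$, and
\begin{equation}\label{gk}
\GK H^i_\nn(L)^*\leq i,\quad\text{with strict inequality if } 0<i<\GK L.
\end{equation}
Indeed, by local duality \cite{VdB}, $H^i_\nn(L)^*$ is a twist of $\Ext^{\dim\nn-i}_{U(\nn)}(L,U(\nn))$. The ring $U(\nn)$ is Auslander regular and Cohen--Macaulay, so \eqref{gk} holds for every finitely generated module without nonzero submodules of smaller dimension \cite{Bj}. The module $L$ has this property, because its largest $U(\nn)$-submodule of smaller dimension is $\gg$-stable.

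Suppose that $e$ acts bijectively on a $(\gg,\tt)$-module $X$. The Hochschild--Serre spectral sequences for $\CC e\subset\nn$ show that $H^\cdot(\nn,X)$ and $H_\cdot(\nn,X)$ vanish. Resolving $V(\delta)$ by Verma modules gives $\Gamma^\cdot X=0$. By \eqref{tors} and duality we also obtain
\begin{equation}\label{bij}
H^\cdot_\nn(X)=0,\qquad\Ext^\cdot(X,N)=\Ext^\cdot(N^*,X^*)=0\quad(N\in\cC).
\end{equation}

Let $N\in\cC$. The vectors on which $e$ is nilpotent form a finite-dimensional submodule. Suppose that it is zero, and put $\cT N=N[e^{-1}]/N$. The above vanishing statements give $\Gamma^1N=\Gamma^0\cT N\subset\cT N$ and, for $N'\in\cC$,
\begin{equation}\label{shift}
\begin{gathered}
H^i_\nn(\cT N)=H^{i+1}_\nn(N),\qquad H_{i+1}(\nn,\cT N)=H_i(\nn,N),\\
\Ext^{i+1}(\cT N,N')=\Ext^i(N,N').
\end{gathered}
\end{equation}

\begin{lemma}\label{basic}
Let $N\in\cC$ have lowest weight $j_0$ and no nonzero finite-dimensional submodule.

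a) The weights of $Q(N):=\cT N/\Gamma^1N$ are at most $-j_0$.

b) If $N$ has no nonzero finite-dimensional quotient, then $\Gamma^2N=0$ and $m_\delta(\Gamma^1N)=d_{\delta+2}-d_{-\delta}$, where $\sum d_jq^j=(1-q^2)\ch N$.
\end{lemma}
\begin{proof}
a) Decompose $N=\bigoplus_{\delta\geq-1}N(\delta)$ under the Casimir operator of $\kk$. The possible composition factors of $N(\delta)$ are $V(\delta)$ and the Verma module of lowest weight $\delta+2$. If $V(\delta)$ occurs, the weights of $\cT N(\delta)$ are at most $\delta\leq-j_0$. Otherwise $N(\delta)$ is a sum of such Verma modules. If it is nonzero, it contributes to $Q(N)$ only weights $\leq-\delta-2\leq-j_0$.

b) The vanishing follows from duality. The formula is the Euler characteristic of the standard complex for $\Ext_{\kk,\tt}(V(\delta),N)$.
\end{proof}

In particular, $\Gamma^1$ is exact and faithful on modules with weights $\geq2$, and $\mu(\Gamma^1N)=j_0-2$ for such modules.

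Let $L\in\cC$ be simple and infinite dimensional. Recall that $\Ext^1(V_\nu,L)\simeq\Ext^1(L,V_\nu)$ vanishes unless the lowest $\hh$-weight of $L$ is $-\nu+(\nu_\alpha+1)\alpha$ for a simple root $\alpha$, in which case it is one dimensional. If $L$ is of this form for a dominant $\nu$, let $\tilde L$ be the nonsplit extension $0\to L\to\tilde L\to V_\nu\to0$. Otherwise put $\tilde L=L$. Then $\Hom(V,\tilde L)=\Ext^1(V,\tilde L)=0$ for finite-dimensional $V$, and there is an exact sequence
\begin{equation}\label{tilde}
0\to\tilde L/L\to\Gamma^1L\to\Gamma^1\tilde L\to0 .
\end{equation}

\begin{lemma}\label{noquot}
The module $\Gamma^1\tilde L$ has no nonzero finite-dimensional quotient.
\end{lemma}
\begin{proof}
Let $V$ be simple and finite dimensional. We claim that $\Ext^1(\tilde L,V)=0$. Only the case $V=V_\nu=\tilde L/L$ needs proof. Let $X$ be an extension of $\tilde L$ by $V$. For simple $\beta\neq\alpha$, the root subalgebra $sl(2)$ of $\beta$ acts locally finitely on $X$, so $\beta^\vee$ acts semisimply. These coroots and $h$ span $\hh$, since $\omega_\alpha(h)>0$. Thus the lowest weight vector of $\tilde L$ lifts to a lowest weight vector of $X$. The lift generates a complement to $V$, because $V$ occurs only once in the corresponding Verma module.

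Now \eqref{ss} gives an exact sequence
\[
\Ext^1(V^*,\tilde L^*)\to\Hom(V^*,\Gamma^1\tilde L^*)\to\Ext^2_{\gg,\kk}(V^*,(\tilde L/L)^*).
\]
The first term is zero by the claim, and the last is zero since $H^2(\gg,\kk;\CC)=0$. The middle term is $\Hom(\Gamma^1\tilde L,V)$.
\end{proof}

\section{On the local $\nn$-cohomology of $(\gg,sl(2))$-modules}

In this section $M$ is a simple infinite-dimensional $(\gg,\kk)$-module of finite type. Note that $H^0_\nn(M)=0$, as otherwise $M$ would be a $\kk$-finite highest weight module.

\begin{prop}\label{growth}
There is a constant $c$ such that, for all large $\delta$,
\[
\dim H^1_\nn(M)_{-\delta-2}\geq m_\delta(M)-c\delta .
\]
\end{prop}
\begin{proof}
Let $P=U(\nn)/U(\nn)e$ and $j=-\delta-2$. The space $\Ext^1_\nn(P,M)_j=(M/eM)_{-\delta}$ has dimension $m_\delta(M)$. By \eqref{tors}, $\Ext^1_\nn(P/P_{\geq k},M)$ embeds in $H^1_\nn(M)$. So it suffices to show that $\dim\Ext^1_\nn(P_{\geq k},M)_j=O(|j|)$ for a suitable $k=k(j)$.

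Choose a $K$-stable good filtration of $M$. Then $\cG=\gr M$ is a $K$-equivariant coherent sheaf on $\kk^\perp$. As $M$ has finite type, $\cG$ is supported on the null cone
\[
K\cdot\bar\aa=(N_K\cdot\bar\aa)\cup\aa .
\]
Filter $U(\nn)$ by giving $e$ degree $0$ and $\aa$ degree $1$. The associated graded algebra is $U(\nn_0)$, where $\nn_0$ is the semidirect sum of $\CC e$ and the abelian ideal $\aa$. Lifting a free resolution of $\gr P_{\geq k}=S(\aa)_{\geq k}$ gives
\[
\dim\Ext^1_\nn(P_{\geq k},M)_j\leq\dim\Ext^1_{\nn_0}(S(\aa)_{\geq k},\cG)_j .
\]

The common zero set of the functions in $\aa$ is $\pp\cap\kk^\perp$, and it meets the null cone in $\aa$. Hence the Koszul cohomology $H^\cdot(\aa,\cG)$ is coherent and supported on $\aa$, and its weights are bounded above. The same is then true of $H^\cdot(\nn_0,\cG)$. For fixed $j$, the right-hand side above is therefore independent of large $k$. Its limit is $\dim\mathbb H^1(\cG)_j$, where $\Omega=\kk^\perp\setminus\pp$ and
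\[
\mathbb H^i(\cG):=H^i(\CC e,R\Gamma(\Omega,\cG)).
\]

We prove that $\dim\mathbb H^i(\cG)_j=O(|j|^i)$ as $j\to-\infty$, for every $TN_K$-equivariant coherent sheaf $\cG$ on $\Omega$ supported on the null cone. The action map
\[
\pi:N_K\times(\bar\aa\setminus0)\to\Omega
\]
is a base change of the usual proper map onto the null cone. It is injective, because a nonzero binary form has at most one root of multiplicity greater than half its degree. So $\pi$ is finite.

An equivariant coherent sheaf $\mathcal E$ on the source is pulled back from a sheaf $\mathcal E_0$ on $\bar\aa\setminus0$, given by a finitely generated graded $S(\aa)$-module. We have $\mathbb H^i(\pi_*\mathcal E)=H^i(\bar\aa\setminus0,\mathcal E_0)$. By commutative local duality this is dual, in very negative weights, to a finitely generated module of dimension at most $i+1$. Hence the estimate holds for $\pi_*\mathcal E$.

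In general we use induction on $i$ and, for fixed $i$, on the support. After filtering $\cG$, we may assume that it is a sheaf on its reduced support. Then the kernel of $\cG\to\pi_*\pi^*\cG$ has smaller support, and the cokernel contributes to $\mathbb H^i(\cG)$ only through $\mathbb H^{i-1}$. This proves the estimate.
\end{proof}

\begin{prop}\label{realize}
If $m_\delta(M)$ is not $O(\delta)$, then $M\simeq\Gamma^1\tilde L$ for a simple infinite-dimensional $L\in\cC$.
\end{prop}
\begin{proof}
We first embed $M$ in such a module. Put $Q=H^1_\nn(M^\vee)$. It is torsion and has a central character. It is locally $\pp$-finite, since $Q^\nn=H^1(\nn,M^\vee)$ is finite dimensional \cite[Proposition 3.5]{PZ2}. By Proposition \ref{growth}, $Q$ is larger than the sum $Q_0$ of its finite-dimensional submodules.

So $Q/Q_0$ contains $L^*$ for some simple infinite-dimensional $L\in\cC$. The resulting map $\tilde L^*\to Q/Q_0$ lifts to $Q$, because $\Ext^1(\tilde L^*,Q_0)=0$. As $e$ is bijective on $M^*/M^\vee$, we get from \eqref{tors}, \eqref{bij} and \eqref{ss}
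\begin{align*}
0\neq\Hom(\tilde L^*,Q)&=\Ext^1(\tilde L^*,M^\vee)=\Ext^1(\tilde L^*,M^*)\\
&=\Ext^1(M,\tilde L)=\Hom(M,\Gamma^1\tilde L).
\end{align*}
Thus $M\subset\Gamma^1\tilde L$. Since $m_\delta(M)\leq\dim L_{\delta+2}$, we have $\GK L\geq3$.

Apply the same argument to $M^\vee$, dualize, and twist by the Weyl element of $K$. By \eqref{tilde} we obtain a simple $L'\in\cC$ with $\GK L'\geq3$, a submodule $Y\subset\Gamma^1L'$ of finite codimension, and a surjection $Y\to M$. Consider the composition
\[
\varphi:Y\to M\subset\Gamma^1\tilde L\subset\cT\tilde L .
\]
We claim that $\varphi$ extends to $\cT L'$.

By \eqref{gk}, $H^1_\nn(\tilde L)$ is finite dimensional. It is therefore zero, by \eqref{tors} and the definition of $\tilde L$. The module $\cT L'/Y$ is torsion by Lemma \ref{basic} a). By \eqref{shift} and \eqref{tors}, the obstruction to extending $\varphi$ lies in $\Hom(\cT L'/Y,H^2_\nn(L))$.

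If this space is nonzero, then by \eqref{gk} the module $\cT L'$ has a simple highest weight quotient of dimension at most $2$. Let $I$ be its annihilator. For a simple highest or lowest weight module $X$ one has $\GK U(\gg)/\Ann X=2\GK X$, see \cite[Kapitel 10]{Ja}. Hence $IL'\neq0$, so $IL'=L'$. Since $e^{-k}I\subset I\,\CC[e^{-1}]$, it follows that $I\cdot\cT L'=\cT L'$, a contradiction. The claim follows.

By \eqref{bij} and \eqref{shift}, $\Hom(\cT L',\cT\tilde L)$ embeds in $\Ext^1(\cT L',\tilde L)=\Hom(L',\tilde L)$. The functor $\cT$ is faithful, so the extension of $\varphi$ is $\cT\psi$ for some nonzero $\psi:L'\to\tilde L$. This $\psi$ is an isomorphism onto $L$, and $\Gamma^1\psi$ is surjective by \eqref{tilde}. Therefore $M=\varphi(Y)$ has finite codimension in $\Gamma^1\tilde L$, and Lemma \ref{noquot} finishes the proof.
\end{proof}

\section{On the $\tt$-characters of simple lowest weight modules}

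This section is devoted to the following statement.

\begin{theo}\label{key}
Let $L=L(E)$ satisfy $\Lambda(\gg')>9$. If $m_\delta(\Gamma^1\tilde L)=0$ for all $\delta\leq8$, then $\tilde L=L$ and $|E|\geq11$.
\end{theo}

For a series $d=\sum d_jq^j$ put $\Delta_i(d)=d_{1+i}-d_{1-i}$. Call $d$ \emph{balanced} if $\Delta_i(d)=0$ for $1\leq i\leq9$. Inequalities between series are meant coefficientwise. For $d=(1-q^2)\ch L$, Lemma \ref{basic} and \eqref{tilde} turn the hypothesis of the theorem into
\begin{equation}\label{hyp}
\Delta_{\delta+1}(d)=m_\delta(\tilde L/L),\qquad0\leq\delta\leq8 .
\end{equation}
If $\tilde L=L$, then $d$ is balanced, and we must show that $d_j=0$ for $j\leq10$. Note that $\gg'$ has rank at least $4$ by (R1), and that its largest weight is at least $10$.

\subsection{Two lemmas on Hilbert series}

\begin{lemma}\label{num}
Let $d$ be a Laurent series, and let $a,b$ be positive integers.

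a) If $d$ is balanced and $(1-q^a)d\geq0$, then $d_j=d_{j+a}$ for $-8\leq j\leq10-a$.

b) If $d$ is balanced, $(1-q^a)(1-q^b)d\geq0$ and $a+b\leq19$, then $d_j=0$ for $j\leq10$.

c) If $(1-q^8)d\geq0$ and $\Delta_i(d)\leq0$ for $1\leq i\leq9$, then $d$ is balanced.
\end{lemma}
\begin{proof}
a) We have $d_j\leq d_{j+a}=d_{2-j-a}\leq d_{2-j}=d_j$.

b) The series $g=(1-q^a)d$ satisfies $0\leq g_j\leq g_{j+b}$. By a) it vanishes in the $19-a\geq b$ consecutive degrees $a-8,\dots,10$. So $g$, and hence $d$, vanishes in all degrees $\leq10$.

c) We have $\Delta_i+\Delta_{8-i}=(d_{1+i}-d_{i-7})+(d_{9-i}-d_{1-i})\geq0$. Taking $0\leq i\leq8$ gives $\Delta_1=\dots=\Delta_8=0$, and $i=9$ gives $\Delta_9\geq\Delta_1$.
\end{proof}

We regard $S(\nn)$ as the coordinate ring of $\bar\nn$. For an irreducible closed $T$-stable cone $Y\subset\bar\nn$, let $A(Y)$ be the set of $j>0$ such that $\gg_j$ does not vanish on $Y$. Call $Y$ \emph{good} if $A(Y)$ has at least two elements $\leq8$, and $8$ is a sum of elements of $A(Y)$, repetitions being allowed.

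\begin{lemma}\label{comm}
Let $\cF$ be a finitely generated $S(\nn)$-module, graded by weight, all of whose associated primes define good cones. If $\Delta_i(\ch\cF)\leq0$ for $1\leq i\leq9$, then $\cF_j=0$ for $j\leq10$.
\end{lemma}
\begin{proof}
Let $\qq$ be a maximal associated prime. The submodule killed by $\qq$ is torsion-free over $S(\nn)/\qq$, and the quotient embeds in a sum of shifts of $\cF$. Repeating this, we get a finite graded filtration in which each subquotient $\cF'$ is torsion-free over $\CC[Y]$ for some good $Y$.

For each $\cF'$ choose a nonzero $x\in\CC[Y]$ of weight $8$ which is a product of homogeneous linear functions. It acts injectively, so $(1-q^8)\ch\cF'\geq0$. By Lemma \ref{num} c) and a), the sum of these series vanishes in degrees $0,\dots,10$. Hence $x:\cF'_j\to\cF'_{j+8}$ is bijective for $-8\leq j\leq2$.

Since $Y$ is good, there is a nonzero linear function $y$ on $Y$, of weight at most $8$, whose ratio of weight to degree differs from that of $x$. Then $x$ and $y$ are algebraically independent. The finitely generated $\CC[x^{\pm1}]$-module
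\[
\CC[x^{\pm1}]\,(\cF'_{-8}+\dots+\cF'_{-1})\subset\cF'[x^{-1}]
\]
contains $\cF'_j$ for $-8\leq j\leq10$, and so it is stable under $y$. If it were nonzero, $y$ would be algebraic over $\CC[x]$. Thus it is zero. As $x$ is injective, $\cF'_j=0$ for all $j\leq10$.
\end{proof}

\subsection{Products and non-integral weights}
In the cases of this subsection $\tilde L=L$, so $d=(1-q^2)\ch L$ is balanced.

Write $L=L_1\boxtimes\dots\boxtimes L_k\boxtimes F$, where the $L_i$ are infinite-dimensional modules over the simple ideals of $\gg'$ and $\dim F<\infty$. The element $e$ is injective on each $L_i$. If $k\geq3$, then $(1-q^2)^2d\geq0$, and Lemma \ref{num} b) applies.

Let $k=2$. We may assume that the second ideal has rank at least $2$. Choose a simple root $\alpha$ such that $e_\alpha$ is injective on $L_2$, and a neighbor $\beta$ of $\alpha$. Then $e_{\alpha+\beta}$ is injective too. Otherwise it would be locally nilpotent, and so would $[e_{-\beta},e_{\alpha+\beta}]$. The weights $a,b$ of $e_\alpha,e_{\alpha+\beta}$ are positive, and $ab\leq8$.

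The space $W=(L_1/eL_1)\otimes L_2\otimes F$ has character $d$. By Lemma \ref{num} a), both operators are bijective between its components of weights in $[-8,10]$. So $e_\alpha^{-b}e_{\alpha+\beta}^a$ is an automorphism of the finite-dimensional space $W_j$ for $-8\leq j\leq2$. It shifts the weights of the Cartan subalgebra of the second ideal by $a(\alpha+\beta)-b\alpha\neq0$. Hence these $W_j$ vanish, and then $W_j=0$ for all $j\leq10$.

Now let $k=1$, and suppose that the lowest $\hh$-weight of $L$ is not integral. Let $\Psi$ be the set of non-integral positive roots. They all occur in $\nn$. Multiplicities in Verma modules depend only on the integral Weyl group and the stabilizer of the weight \cite[Theorem 11]{So}. Consequently the formal $\hh$-character of $L$, multiplied by $\prod_{\beta\in\Psi}(1-e^\beta)$, is a shift of the character of a simple module for the integral root system. In particular
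\[
\prod_{\beta\in\Psi}(1-q^{\beta(h)})\cdot\ch L\geq0 .
\]

Choose a simple root $\alpha\in\Psi$ and a connected subdiagram with three nodes containing it. An integral root is either orthogonal to all non-integral roots of this subsystem or lies in their span, as reflection in it preserves non-integrality. By irreducibility the non-integral roots span the subsystem. So it contains two elements of $\Psi\setminus\{\alpha\}$, and by (R1) their weights satisfy $a+b\leq18$. Since $\alpha(h)$ divides $2$, we get $(1-q^a)(1-q^b)d\geq0$, and Lemma \ref{num} b) applies again.

\subsection{Integral weights}
It remains to treat the case where $\gg'$ is simple and the $\hh$-weights of $L$ are integral. Let $G$ be the simply connected group of $\gg$, with subgroups $\bar B$, $\bar P$, $\bar N$, $G_0$ corresponding to $\bar\bb$, $\bar\pp$, $\bar\nn$, $\mm$. Let $\cB$ be the flag variety, with line bundles normalized by $H^0(\cB,\cO(\nu))=V_\nu$. By Beilinson--Bernstein localization,
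\[
L=H^0(\cB,\cL\otimes\cO(\nu)),\qquad\nu_\alpha\geq-1\ \text{ for all simple }\alpha,
\]
where $\cL$ is the simple $\mathcal D$-module attached to a $\bar P$-stable Schubert variety $D\neq\cB$. If $\tilde L\neq L$, then $D$ is a divisor.

Let $\mathsf F$ be the Hodge filtration of $\cL$, indexed so that $\mathsf F_0$ is the first nonzero term. It is a $\bar P$-stable good filtration, with the following properties.
\begin{itemize}
\item[(H1)] $\gr\cL$ is a Cohen--Macaulay sheaf on $T^*\cB$ \cite[Lemme 5.1.13]{Sa1}.
\item[(H2)] $H^i(\cB,\mathsf F_p\cL\otimes\cO(\nu))=0$ for $i>0$ and all $p$ \cite[Theorem 1.3]{DV}.
\item[(H3)] If $D$ is a divisor, then $\mathsf F_0\cL=\cO(D)/\cO$, and at smooth points of $D$ the filtration is by order of pole. Here we use the description of the first term as the direct image of the canonical sheaf of a resolution \cite{Sa2}, and the fact that Schubert varieties have rational singularities \cite{Ra}.
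\end{itemize}

Put $\cG=\gr\cL\otimes\cO(\nu)$. By (H2), $\gr L=H^0(T^*\cB,\cG)$. The support $\Sigma$ of $\cG$ is a union of conormal varieties of proper $\bar P$-stable Schubert varieties. The moment map $\Phi:T^*\cB\to\gg$ is proper and sends $\Sigma$ to $\bar\nn\cap\gg'$.

The function $e$ vanishes on no component of $\Sigma$. Otherwise the corresponding Schubert variety would be stable under $\kk$ and $\bar\pp$, which generate $\gg$. By (H1), $e$ is injective on $\cG$, and $\cG/e\cG$ has no embedded components. Therefore the finitely generated $S(\nn)$-module
\[
\cF:=\gr L/e\gr L\subset H^0(T^*\cB,\cG/e\cG)
\]
has character $d$. Each of its associated primes defines a cone $\Phi(C)$, where $C$ is an irreducible component of $\Sigma\cap\{e=0\}$. All such $C$ have dimension $\dim\cB-1$. So $\Phi(C)=0$ is possible only if $D$ is a divisor and $C=D$ lies in the zero section.

\begin{lemma}\label{good}
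If $Y=\Phi(C)\neq0$, then $Y$ is good.
\end{lemma}
\begin{proof}
Let $\bar\uu$ be the nilradical of $\bar\bb$. We recall the following facts from \cite{J2}. An irreducible closed $\cV\subset\bar\uu$ satisfies $\dim\cV\leq\frac12\dim G\cV$. Equality holds exactly for the \emph{orbital varieties}, which are the images under $\Phi$ of conormal varieties of Schubert varieties. On a nonzero orbital variety some simple root vector $e_\beta$ does not vanish, because a proper Schubert variety is not $G$-stable.

The fiber of $\Phi$ over a nilpotent $y$ has dimension $\dim\cB-\frac12\dim Gy$. Hence $\dim Y\geq\frac12\dim GY-1$. Thus every irreducible closed subset of $\overline{GY}\cap\bar\uu$ which properly contains $Y$ is orbital of dimension $\dim Y+1$.

Next let $\cV\subset\bar\nn\cap\gg'$ be a nonzero irreducible $\bar P$-stable cone. Its linear span is $\bar\nn$-stable. The algebra $\bar\nn\cap\gg'$ is generated in weights $-1,-2$, and its center lies in the lowest weight of $\gg'$, which is at most $-10$. Consequently
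\begin{equation}\label{ladder}
j\in A(\cV),\ j<10\quad\Longrightarrow\quad j+1\in A(\cV)\ \text{ or }\ j+2\in A(\cV).
\end{equation}
So $\cV$ is good if $\min A(\cV)\leq4$. It is also good if $\min A(\cV)=6$ and all weights of $\gg'$ are even. We now distinguish three cases.

\emph{Case 1: $Y$ is not $G_0$-stable.} Then $\overline{G_0Y}=\overline{\bar PY}$ is an orbital variety $\cV$, so $\min A(\cV)\leq2$. Since $A(Y)=A(\cV)$, the cone $Y$ is good.

\emph{Case 2: $Y$ is $\bar P$-stable.} We may assume that $\min A(Y)\geq5$. As $Y$ is not $G$-stable, some minimal parabolic subgroup $\bar P_\alpha\supset\bar B$ does not preserve it. The cone $Y$ lies in the nilradical of the Lie algebra of $\bar P_\alpha$, so $\overline{\bar P_\alpha Y}$ is orbital, and some $e_\beta$ with $\beta\neq\alpha$ simple is nonzero on it. Hence $e_{\beta+k\alpha}$ is nonzero on $Y$ for some $k\leq2$.

This forces $k=2$, $\alpha(h)=2$ and $\beta(h)>0$, and it gives $\min A(Y)\leq6$. So $\gg'$ has type $B_n$, $C_n$ or $F_4$, with $\alpha$ short and $\beta$ long. In type $B_n$ the weight $1$ does not occur in the natural module, so all its weights are even. In type $C_n$ the weight $0$ does not occur there, so all its weights are odd. In type $F_4$ the only weighted Dynkin diagram with both middle labels nonzero is the principal one \cite[Section 8.4]{CM}. In each case the weights of $\gg'$ are even, and $Y$ is good.

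\emph{Case 3: $Y$ is $G_0$-stable but not $\bar N$-stable.} The group $\exp\gg_{\leq-2}$ preserves $\Sigma$ and the function $e$ on it, so it preserves $C$ and $Y$. If $1\notin A(Y)$, then $e$ vanishes on $\bar NC$, and $C$ is $\bar N$-stable. Hence $1\in A(Y)$, and it suffices to show that $A(Y)$ contains $3$ or $4$.

Suppose not, and let $\yy$ be the span of $Y$. Then $\yy_{-1}$ commutes with $\gg_{-2}$ and $\gg_{-3}$. Since $\gg_{-j-2}=[f,\gg_{-j}]$ for $j\geq0$, it commutes with $\gg_{\leq-2}$. Being $\mm$-stable, $\yy_{-1}$ contains $e_{-\alpha}$ for a simple root $\alpha$. The centralizer of $\gg_{\leq-2}$ is $\bar\bb$-stable, so it contains the nilradical of the maximal parabolic subalgebra attached to $\alpha$. The centralizer of this nilradical in $\gg'$ is its center. Thus $\gg'_{\leq-2}$ is abelian, and $\gg'_{\leq-4}=[f,\gg'_{\leq-2}]=0$, a contradiction.
\end{proof}

If $D$ is not a divisor, Lemmas \ref{good} and \ref{comm} prove Theorem \ref{key}.

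\subsection{Schubert divisors}
Let $D$ be the zero divisor of the lowest weight vector $\phi\in V_\omega$, where $\omega=\omega_\alpha$ and $\alpha(h)>0$. Put $n=\omega(h)$ and $\nu'=\nu+\omega$. If $\nu_\beta=-1$ for some $\beta\neq\alpha$, then $L=0$, since $\cL$ is pulled back along the $\PP^1$-fibration of type $\beta$. So $\nu'$ is dominant.

There are two possibilities. If $\nu$ is dominant, then $\tilde L/L=V_\nu$. Otherwise $\nu'_\alpha=0$, $V_\nu=0$ and $\tilde L=L$. In the latter case the values $2\leq|E|\leq10$ are excluded by Lemma \ref{basic} b). It therefore suffices to derive a contradiction from each of the assumptions
\[
\text{(i) $\nu$ is dominant;}\qquad\text{(ii) $\nu'_\alpha=0$ and $|E|\leq1$.}
\]

Write $\cF=\bigoplus_{p\geq0}\cF^p$ for the Hodge grading. By (H3),
\[
\cF^0=\phi^{-1}V_{\nu'}/V_\nu,\qquad\ch\cF^0=q^n\ch V_{\nu'}-\ch V_\nu .
\]
In case (ii) this gives $|E|=n-\nu'(h)$. We compute
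\[
\Delta_{\delta+1}(\ch\cF^0)=\dim(V_{\nu'})_{\delta+2-n}-\dim(V_{\nu'})_{\delta+n}+m_\delta(V_\nu)\geq m_\delta(V_\nu),
\]
since $|\delta+2-n|\leq\delta+n$. By \eqref{hyp}, the submodule $\cF^{\geq1}$ satisfies $\Delta_i(\ch\cF^{\geq1})\leq0$ for $1\leq i\leq9$.

At the generic point of $D$, the function $e$ maps $\gr_{p-1}\cL$ onto $\gr_p\cL$ for $p\geq1$. Hence the origin does not define an associated prime of $\cF^{\geq1}$. Lemmas \ref{good} and \ref{comm} now give
\begin{equation}\label{F1}
\cF^1_j=0\qquad(j\leq10).
\end{equation}

We contradict \eqref{F1}. For $\xi\in\nn$ and $v\in V_{\nu'}$, the class of $\xi(v/\phi)$ in $\cF^1$ can vanish only if
\begin{equation}\label{div}
(\xi\phi)\,v=(e\phi)\,v'\quad\text{on $D$, for some }v'\in V_{\nu'} .
\end{equation}
For $w$ in the Weyl group, let $x_w\in\cB$ be the torus-fixed point at which exactly the $\hh$-weight spaces of weight $-w\eta$ in the modules $V_\eta$ do not vanish. Let $v_w\in V_{\nu'}$ be an extremal vector of $\hh$-weight $-w\nu'$. Recall from (R2) that $\omega_\beta(h)\geq5$ for all simple roots $\beta$ of $\gg'$.

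Take first $\xi=e_\alpha$ and $v=v_{s_\alpha}$. The left side of \eqref{div} is nonzero at $x_{s_\alpha}\in D$. The weight of $\xi(v/\phi)$ is $n-(s_\alpha\nu')(h)+\alpha(h)$. It equals $2\alpha(h)-(s_\alpha\nu)(h)\leq4$ in case (i), and $|E|+\alpha(h)\leq3$ in case (ii). If $\alpha(h)=1$, then $e\phi$ vanishes at $x_{s_\alpha}$ for reasons of weight, and we have the desired contradiction.

Let $\alpha(h)=2$. Choose a neighbor $\beta$ of $\alpha$, and put $c=-\langle\alpha,\beta^\vee\rangle\in\{1,2\}$. The orbit $\ell$ of $x_{s_\alpha}$ under the root subgroup $SL(2)$ of $\beta$ is a rational curve in $D$, on which $\cO(\omega)$ has degree $c$. If $\beta(h)=0$, then $e\phi$ vanishes at a point $gx_{s_\alpha}$ of $\ell$ with $g\in G_0$. The pair $\xi=ge_\alpha$, $v=gv_{s_\alpha}$ then violates \eqref{div}, and the weight is the same as before.

Finally let $\beta(h)>0$ and $w=s_\beta s_\alpha$. On $\ell$, the section $e_\beta^ke_\alpha\phi$ vanishes at $x_w$ to order $c-k$ for $0\leq k\leq c$. All other $\hh$-weight spaces of $V_\omega$ vanish on $\ell$. So $e\phi$ vanishes at $x_w$ to order at least $c$, and $e_{\alpha+\beta}\phi$ to order $c-1$. Thus $\xi=e_{\alpha+\beta}$ and $v=v_w$ violate \eqref{div}. The weight of $\xi(v/\phi)$ is
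\[
j=n-(w\nu')(h)+2+\beta(h),
\]
and it remains to check that $j\leq10$.

In case (i), $j=4+(c+1)\beta(h)-(w\nu)(h)$, where $w\nu=\nu-\nu_\alpha(\alpha+c\beta)-\nu_\beta\beta$. We have $\omega_\beta(h)\geq\beta(h)$ and $\omega_\alpha(h)\geq2+c\beta(h)$. For $c=2$ the last inequality follows from $2=\alpha(h)\leq2\omega_\alpha(h)-2\omega_\beta(h)$. Hence $(w\nu)(h)\geq0$ and $j\leq10$.

In case (ii), put $k=\nu'_\beta$. Then $j\leq|E|+2k+4$, which is at most $9$ for $k\leq2$. For $k\geq3$, the inequality $\beta(h)\geq0$ gives $n\leq2\omega_\beta(h)$. So $|E|\leq(2-k)\omega_\beta(h)\leq10-5k$, and $j\leq5$. This completes the proof of Theorem \ref{key}.\qed

\section{Strong reconstruction of $(\gg,sl(2))$-modules}

\begin{lemma}\label{high}
Let $N,N'\in\cC$ have all weights $\geq11$.

a) For $j\geq11$, the $\mm$-modules $H_1(\nn,\Gamma^1N)_j$ and $H_0(\nn,N)_j$ are isomorphic.

b) For $i=0,1$, the functor $\Gamma^1$ induces an isomorphism
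\[
\Ext^i(N',N)\simeq\Ext^i_{\gg,\kk}(\Gamma^1N',\Gamma^1N).
\]
\end{lemma}
\begin{proof}
By Kostant's theorem \cite{Ko}, the weights of $H_i(\nn,\CC)$ are the values on $h$ of sums of the inversions of Weyl group elements of length $i$. For $i\leq3$ the successive inversions have heights at most $1,4,5$, so these weights are at most $20$. By Lemma \ref{basic} a), the weights of $Q(N)$ and $Q(N')$ are at most $-11$.

Let $Q$ be any $(\gg,\tt)$-module with weights $\leq-11$, and let $i\leq3$. The minimal graded free resolution of $\CC$ over $U(\nn)$ shows that $H_i(\nn,Q)$ has weights at most $9$. Together with \eqref{shift} this proves a).

The same resolution gives $\Ext^i_\nn(Q,N)_0=0$. Hence $\Ext^i(U(\gg)\otimes_{U(\pp)}Q,N)=0$. The kernel of the map from this induced module to $Q$ again has weights $\leq-11$, so induction on $i$ yields $\Ext^i(Q,N)=0$ for $i\leq3$. By \eqref{ss} and \eqref{shift}, for $i=0,1$ we obtain
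\[
\Ext^i_{\gg,\kk}(\Gamma^1N',\Gamma^1N)=\Ext^{i+1}(\Gamma^1N',N)\simeq\Ext^{i+1}(\cT N',N)=\Ext^i(N',N).
\]
These spaces are finite dimensional. Being faithful, $\Gamma^1$ is therefore bijective on $\Hom$. Being exact and fully faithful, it is injective on $\Ext^1$, hence bijective.
\end{proof}

\begin{lemma}\label{fd}
Suppose that $|E|\geq3$ and that $\Gamma^1\nabla(E)$ contains $V_\nu\neq0$. Then $\gg$ has an ideal isomorphic to $sl(2)$, and $\Gamma^1L(E)\simeq V_\nu$.
\end{lemma}
\begin{proof}
We have $0\neq\Ext^1(V_\nu,\nabla(E))=\Ext^1_{\pp,\tt}(V_\nu,E)$. The weight of $H_0(\nn,V_\nu)$ is not positive, so $E$ occurs in $H_1(\nn,V_\nu)$. By Kostant's theorem the lowest $\hh$-weight of $E$ is $-\nu+(\nu_\alpha+1)\alpha$ for a simple root $\alpha$.

Now $|E|\geq3$ forces $\omega_\alpha(h)<\alpha(h)$, that is, $\omega_\alpha(h)=1$ and $\alpha(h)=2$. Expanding $\alpha$ in fundamental weights and using (R2), we see that $\alpha$ has no neighbors. So $L(E)$ is the outer product of the Verma module over $sl(2)$ of lowest weight $\nu_\alpha+2$ and a finite-dimensional module. The claim follows.
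\end{proof}

\begin{theo}\label{main}
Let $\gg$ be semisimple and let $\kk\subset\gg$ be any $sl(2)$-subalgebra. Let $M$ be a simple infinite-dimensional $(\gg,\kk)$-module of finite type with $\mu=\mu(M)\geq9$. Then $M$ is strongly reconstructible. More precisely, $E=H_1(\nn,M)_{\mu+2}$ is a simple finite-dimensional $\mm$-module, and
\[
M\simeq\Gamma^1L(E)=\Soc\Gamma^1\nabla(E).
\]
\end{theo}
\begin{proof}
We first show that $M\simeq\Gamma^1L(E)$ for some $E$ with $|E|\geq11$. Write $M=M'\boxtimes F$, where $M'$ is a $\gg'$-module and $\dim F<\infty$.

Suppose that $\Lambda(\gg')>9$. Then $\gg'$ has rank at least $4$. By Gabber's inequality, $2\GK M\geq\GK U(\gg)/\Ann M$. The right side is at least the sum of the dimensions of the minimal nilpotent orbits of the simple ideals of $\gg'$, hence at least $8$. If $m_\delta(M)$ were $O(\delta)$, we would have $\GK M\leq3$. So Proposition \ref{realize} gives $M\simeq\Gamma^1\tilde L$. An ideal of $\gg$ acting locally finitely on $L$ does so on $M$, since $\Ann L\subset\Ann M$. Therefore Theorem \ref{key} applies to $L$ and proves the assertion.

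Suppose that $\Lambda(\gg')\leq9$. Then the weights of $\gg'$ are at most $10$, because $\lambda_2\geq\lambda_1-2$. As $M'$ is simple and infinite dimensional, it has infinitely many $\kk$-types, and consecutive highest weights differ by at most $10$. Let $k$ be the largest weight of $F$. If $k\geq\mu(M')$, the Clebsch--Gordan formula gives $\mu\leq5$. So $k<\mu(M')$ and $\mu(M')=\mu+k\geq\Lambda(\gg')$. By Theorem \ref{PZ}, $M'\simeq\Gamma^1L'$, where $L'$ is simple of lowest weight $\mu+k+2$. Then $M\simeq\Gamma^1(L'\boxtimes F)$, and $L'\boxtimes F$ has lowest weight $\mu+2$.

In both cases $|E|=\mu+2$ by Lemma \ref{basic}, and $H_1(\nn,M)_{\mu+2}\simeq E$ by Lemma \ref{high} a). Let $M_1$ be any simple submodule of $\Gamma^1\nabla(E)$. It has $\mu(M_1)\geq9$, and it is infinite dimensional by Lemma \ref{fd}. By the first part of the proof, $M_1\simeq\Gamma^1L(E_1)$ with $|E_1|\geq11$. By Lemma \ref{high} b), its inclusion comes from a map $L(E_1)\to\nabla(E)$. Hence $M_1=\Gamma^1L(E)$.
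\end{proof}

\begin{corollary}\label{simple}
If $|E|\geq11$, then $\Gamma^1L(E)$ is simple. If $\gg$ has no ideal isomorphic to $sl(2)$, then $E\mapsto\Gamma^1L(E)$ is a bijection from the isomorphism classes of simple finite-dimensional $\mm$-modules with integral weight $|E|\geq11$ onto those of simple infinite-dimensional $(\gg,\kk)$-modules of finite type with $\mu\geq9$.
\end{corollary}
\begin{proof}
Take a simple submodule of $\Gamma^1L(E)$. If it is finite dimensional, apply Lemma \ref{fd}. Otherwise apply Theorem \ref{main} and Lemma \ref{high} b).
\end{proof}

The next result strengthens \cite[Corollary 6.6]{PZ2} in the same way.

\begin{theo}\label{regular}
If $\kk$ is regular, every simple $(\gg,\kk)$-module $M$ with $\mu(M)\geq9$ has finite type. Hence it is finite dimensional or strongly reconstructible.
\end{theo}
\begin{proof}
The support of $\gr M$ consists of nilpotent elements of $\kk^\perp$. If it lies in the null cone of $K$, then $M$ has finite type. Suppose that some component $\cV$ does not. Since $\mm=\hh$ contains no nonzero nilpotent element, every nonzero closed orbit in $\cV$ has finite stabilizer. So every $x\in\cV$ outside the null cone has a closed orbit and a finite stabilizer $K_x$.

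Restriction to this orbit maps $\gr M$ onto a nonzero module induced from $K_x$. Thus some simple $K_x$-module occurs in none of $V(0),\dots,V(8)$. In other words, the McKay graph of $K_x$ has a vertex at distance at least $9$ from the trivial one. It follows that $K_x$ is cyclic or binary dihedral and contains an element of order at least $18$.

The torus $T$ has countably many elements of finite order. So there are $\gamma\in T$ of finite order $n\geq18$ and an irreducible $S\subset\cV\cap\gg^\gamma$ with $KS$ dense in $\cV$. At a general point $x\in S$ we have $T_x\cV\subset[\kk,x]+\gg^\gamma$. Let $\qq$ be the orthogonal complement of $\gg^\gamma$ in $\gg$. Then $T_x\cV\cap\qq$ has dimension at most $2$, and $(T_x\cV)^\perp\cap\qq$ has codimension at most $2$ in $\qq$. By Gabber's theorem \cite{Ga}, $\ad x$ maps $(T_x\cV)^\perp$ into $T_x\cV$. Hence $\ad x$ has rank at most $4$ on $\qq$.

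This rank condition is closed and invariant under the adjoint group of $\gg^\gamma$. So it holds for $e_\beta$, where $\beta$ is a long simple root of some simple ideal of $\gg^\gamma$. If $\beta'\neq\beta$ is a positive root with $s_\beta\beta'<0$, then $e_{-\beta'}\in\qq$ and $[e_\beta,e_{-\beta'}]\neq0$. Therefore $s_\beta$ has length at most $5$. It has a palindromic reduced expression, so $\beta$ involves at most three simple roots of $\gg$. By (R1), $\beta(h)\leq10$. But $\beta(h)$ is a positive multiple of $n$, a contradiction.
\end{proof}

Let $\gg$ be simple and not isomorphic to $sl(2)$. By \cite{WZ} there is a least integer $b$ such that $\mu(V)<b$ for all simple finite-dimensional $\gg$-modules $V$. Let $\Lambda_0$ be the sharp bound for the pair, that is, the least integer such that every simple module of finite type with $\mu\geq\Lambda_0$ is strongly reconstructible.

\begin{corollary}\label{sharp}
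If $b\geq9$, then $\Lambda_0=b$. Otherwise $\Lambda_0\leq9$. In particular, $\Lambda_0=n$ for the principal $sl(2)$-subalgebra of $sl(n)$, $n\geq9$.
\end{corollary}
\begin{proof}
By Lemma \ref{fd}, no finite-dimensional module with $\mu\geq1$ is strongly reconstructible. Now apply Theorem \ref{main}. For the principal subalgebra of $sl(n)$, Lhou and Willenbring \cite{LW} proved that $b=n$.
\end{proof}

\section{Two examples}

A nonzero fundamental series module has an infinitesimal character with a representative $\chi\in\hh^*$ such that $\chi(h)\in\ZZ$. In both examples we construct modules violating this condition. They are necessarily infinite dimensional, and they are neither strongly nor weakly reconstructible.

\subsection{$\gg=G_2$, $\kk$ is a principal $sl(2)$-subalgebra}
Here $\kk^\perp\simeq V(10)$ and $\Lambda=9$.

\begin{theo}\label{G2}
There is a simple infinite-dimensional $(\gg,\kk)$-module of finite type with $\mu=8$ which is not weakly reconstructible. Thus the constant $9$ in Theorem \ref{main} is optimal.
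\end{theo}
\begin{proof}
Let $\mathcal A$ be the quotient of $U(\gg)$ by the Joseph ideal. Its associated graded ring is the coordinate ring of the closure $Z$ of the minimal nilpotent orbit. Its infinitesimal character is $\omega_1+\frac13\omega_2$, where $\omega_1$ and $\omega_2$ are the highest short and long roots \cite{J1,GS}. The long roots take the values $\pm2,\pm8,\pm10$ on $h$. So no Weyl conjugate of this character is integral on $h$. It therefore suffices to find a simple $\kk$-finite $\mathcal A$-module of finite type with $\mu=8$.

We first compute $R=\CC[Z]/\kk\,\CC[Z]$. Identify $\kk^\perp$ with the binary forms of degree $10$. The long root vector of weight $8$ is $x^9y\in Z\cap\kk^\perp$. Its stabilizer in $K$ is cyclic of order $8$. Hence the projection $Z\to\kk$ is submersive there, and $\overline{K\cdot x^9y}$ is a generically reduced component of $Z\cap\kk^\perp$.

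This component is the cone over the tangent surface of the rational normal curve of degree $10$, so it has degree $18$. The variety $\PP(Z)$ also has degree $18$. By the refined B\'ezout theorem \cite[Section 12.3]{Fu} there are no other components. As $Z$ is Cohen--Macaulay, a basis of $\kk$ is a regular sequence in $\CC[Z]$, and $R=\CC[\overline{K\cdot x^9y}]$.

The component $R^k$ of degree $k$ thus consists of functions on $K$ of weight $8k$ under right translation by $T$. It contains only $\kk$-types $V(\delta)$ with $\delta\geq8k$. We have $R^0=V(0)$ and $R^1=V(10)$. The space $R^2$ is a quotient of $S^2V(10)$ of dimension $77-3\cdot14+3=38$, so $R^2=V(20)\oplus V(16)$. Hence $R$ has finite type, and its $\kk$-types of highest weight at most $16$ are $V(0),V(10),V(16)$, each with multiplicity one.

Put $P_\delta=\mathcal A\otimes_{U(\kk)}V(\delta)$. The Koszul complex of the regular sequence shows that $P_\delta\simeq R\otimes V(\delta)$ as a $\kk$-module. The Clebsch--Gordan formula gives the following multiplicities.
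\[
\begin{array}{c|ccccc}
 &m_0&m_2&m_4&m_6&m_8\\\hline
P_2&0&1&0&0&1\\
P_4&0&0&1&1&1\\
P_6&0&0&1&2&1\\
P_8&0&1&1&1&3
\end{array}
\]
A simple $\kk$-finite $\mathcal A$-module containing $V(\delta)$ is a quotient of $P_\delta$.

Suppose that no simple subquotient of $P_8$ has $\mu=8$. By the last row, those containing $V(8)$ are then among at most three modules $S_2,S_4,S_6$, with $\mu(S_\delta)=\delta$, each occurring once. The first row gives $m_8(S_2)\leq1$. Since $m_4(P_4)=1$, only one simple module contains $V(4)$. So $S_4$, if present, is a subquotient of $P_6$, and so is $S_6$. Hence together they contribute at most $m_8(P_6)=1$. We obtain $m_8(P_8)\leq2$, a contradiction.
\end{proof}

\subsection{$\gg=sp(4)$, $\kk$ is a principal $sl(2)$-subalgebra}
Here $\Lambda=5$. In \cite[Subsection 8.7]{PZ2} this bound is shown to be sharp for strong reconstruction, and the corresponding question for weak reconstruction is left open.

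\begin{prop}
The bound $\mu\geq5$ is sharp for weak reconstruction.
\end{prop}
\begin{proof}
Let $\gg\simeq so(5)$ act on the binary quartics, preserving the quadratic $K$-invariant $I_2$. Let $I_3$ be the cubic $K$-invariant. The open subset $\{I_3\neq0\}$ of the projective quadric $\{I_2=0\}$ is a single $K$-orbit. Its stabilizer is the binary tetrahedral group, which acts on the fiber of $\cO(1)$ by a nontrivial character $\tau$.

For irrational $a$, let $X$ be the $\gg$-module of sections of $I_3^a\cdot\cO(1)$ on this orbit. As a $K$-module it is induced from $\tau$, so it has finite type. The character $\tau$ occurs once in $V(4)$ and in no $V(\delta)$ with $\delta<4$. Hence $X$ has a simple subquotient with $\mu=4$.

In the standard coordinates of $so(5)$, the infinitesimal character of $X$ is $(3a+\frac52,\frac12)$, and $h=(4,2)$. No Weyl conjugate of this character is integral on $h$.
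\end{proof}

\section{An equivalence of categories}

As in \cite{PSZ}, let $\cC_{\bar\pp,\tt,n+2}\subset\cC$ consist of the modules with all weights $\geq n+2$. Let $\cC_{\kk,n}$ be the category of $(\gg,\kk)$-modules of finite type and finite length containing no $V(\delta)$ with $\delta<n$. The main theorem of \cite{PSZ}, conjectured in \cite{PZ2}, states that $\Gamma^1$ is an equivalence between these categories for $n\geq\Lambda(\gg)$.

\begin{theo}
For every pair $(\gg,\kk)$ and every $n\geq9$, the functor $\Gamma^1$ is an equivalence from $\cC_{\bar\pp,\tt,n+2}$ onto a Serre subcategory of $\cC_{\kk,n}$ containing all infinite-dimensional simple objects. If $\gg$ has no ideal isomorphic to $sl(2)$, this subcategory consists exactly of the modules without finite-dimensional composition factors.
\end{theo}
\begin{proof}
The functor is exact. By Lemma \ref{high} b) it is fully faithful and bijective on $\Ext^1$. By Corollary \ref{simple} it sends simple modules to simple modules. Induction on length shows that its essential image consists of the modules whose composition factors have the form $\Gamma^1L(E)$ with $|E|\geq n+2$. Now apply Theorem \ref{main} and Lemma \ref{fd}.
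\end{proof}

By Theorem \ref{G2}, the statement is false for $n=8$. For $\gg$ simple and not isomorphic to $sl(2)$, and $n\geq9$, the functor $\Gamma^1$ is an equivalence onto the whole of $\cC_{\kk,n}$ if and only if $n\geq b$.

\begin{thebibliography}{VdB}

\bibitem[Bj]{Bj} J.-E. Bj\"ork, The Auslander condition on Noetherian rings, in: Lecture Notes in Math. 1404, Springer, 1989, 137--173.

\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[DV]{DV} D. Davis, K. Vilonen, Unitary representations of real groups and localization theory for Hodge modules, arXiv:2309.13215.

\bibitem[De]{De} V. Deodhar, On a construction of representations and a problem of Enright, Invent. Math. 57 (1980), 101--118.

\bibitem[EW]{EW} T. Enright, N. Wallach, Notes on homological algebra and representations of Lie algebras, Duke Math. J. 47 (1980), 1--15.

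\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem[Ga]{Ga} O. Gabber, The integrability of the characteristic variety, Amer. J. Math. 103 (1981), 445--468.

\bibitem[GS]{GS} W. T. Gan, G. Savin, Uniqueness of Joseph ideal, Math. Res. Lett. 11 (2004), 589--597.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[J1]{J1} A. Joseph, The minimal orbit in a simple Lie algebra and its associated maximal ideal, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 1--29.

\bibitem[J2]{J2} A. Joseph, On the variety of a highest weight module, J. Algebra 88 (1984), 238--278.

\bibitem[KV]{KV} A. Knapp, D. Vogan, \emph{Cohomological induction and unitary representations}, Princeton University Press, 1995.

\bibitem[Ko]{Ko} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.

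\bibitem[LW]{LW} H. Lhou, J. Willenbring, Lowest $sl(2)$-types in $sl(n)$-representations with respect to a principal embedding, arXiv:1603.04935.

\bibitem[PSZ]{PSZ} I. Penkov, V. Serganova, G. Zuckerman, On categories of admissible $(\gg,sl(2))$-modules, arXiv:1604.04672.

\bibitem[PZ1]{PZ1} I. Penkov, G. Zuckerman, Generalized Harish-Chandra modules with generic minimal $\kk$-type, Asian J. Math. 8 (2004), 795--812.

\bibitem[PZ2]{PZ2} I. Penkov, G. Zuckerman, On the structure of the fundamental series of generalized Harish-Chandra modules, arXiv:1109.1804.

\bibitem[Ra]{Ra} A. Ramanathan, Schubert varieties are arithmetically Cohen--Macaulay, Invent. Math. 80 (1985), 283--294.

\bibitem[Sa1]{Sa1} M. Saito, Modules de Hodge polarisables, Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\bibitem[Sa2]{Sa2} M. Saito, On Koll\'ar's conjecture, in: Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991, 509--517.

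\bibitem[So]{So} W. Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem[VdB]{VdB} M. Van den Bergh, Existence theorems for dualizing complexes over non-commutative graded and filtered rings, J. Algebra 195 (1997), 662--679.

\bibitem[WZ]{WZ} J. Willenbring, G. Zuckerman, Small semisimple subalgebras of semisimple Lie algebras, arXiv:math/0408302.

\end{thebibliography}
\end{document}
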